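\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}[1]{M_G^{\uparrow #1}}

\title{An Explicit Null Vector for the Inclusion Matrices of an Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chowdhury, in joint work with Ball, attached weighted inclusion matrices $\M{n}$ to an arc $G\subset\F_q^k$ and proved that full row rank prevents $G$ from extending to an arc of a prescribed size. Earlier proofs obtain a null vector from tangent functions, Segre's lemma of tangents, a consistent rescaling of the tangent functions, and interpolation. We write a null vector in closed form and verify it in under a page, using only the product and the power sums of the nonzero elements of $\F_q$. We also give short proofs of the two applications in Chowdhury's paper: the MDS conjecture for $k\le 2p-2$, and her criterion for uniqueness of the normal rational curve.
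\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$ and $k\ge2$. An ordered family of at least $k$ vectors of $\F_q^k$ is an \emph{arc} if any $k$ of its members are linearly independent. Two arcs are \emph{linearly equivalent} if they differ by an invertible linear map, a reordering, and a rescaling of the vectors. Write $g(k,q)$ for the largest size of an arc in $\F_q^k$.

For $k\le q$, the \emph{normal rational curve}
\[
\mathcal R_k=\{(1,a,\dots,a^{k-1}):a\in\F_q\}\cup\{(0,\dots,0,1)\}
\]
shows that $g(k,q)\ge q+1$. The MDS conjecture, which goes back to Segre \cite{Segre}, predicts equality except when $q$ is even and $k\in\{3,q-1\}$. By duality of MDS codes \cite[Chapter 11]{MS}, an arc of size $s>k$ in $\F_q^k$ yields one of size $s$ in $\F_q^{s-k}$.

Ball \cite{Ball12} proved the conjecture for $k\le p$, and Ball and De Beule \cite{BDB} reached $k\le 2p-2$. Chowdhury \cite{Chow} and Ball \cite{Ball18} then reduced both results to the ranks of certain matrices. In a recent preprint, Fan \cite{Fan} proves Chowdhury's conjecture on these ranks and deduces the MDS conjecture for odd $q$ and $2\le k\le((p-2)q+6p-10)/(2p-3)$. A preprint of Chen and Huang \cite{CH} treats even $q$. See \cite{BL} for a survey of the earlier literature.

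\subsection{New Results}

If $C$ is a $(k-1)$-subset of an arc $G$, then $\det(y,C)$ is the determinant whose rows are $y$ followed by the members of $C$, in the order of $G$.

\begin{definition}[Chowdhury \cite{Chow}]
Let $G\subset\F_q^k$ be an arc and $0\le n\le |G|-k+1$. The matrix $\M{n}$ has a row for each $C\in\binom{G}{k-1}$ and a column for each pair $(U,A)$ with $U\in\binom Gn$ and $A\in\binom{G\setminus U}{k-2}$. Its entries are
\[
\M{n}(C,(U,A))=
\begin{cases}
\prod_{u\in U}\det(u,C)&\text{if }A\subset C\subseteq G\setminus U,\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

Taking determinants in another basis only multiplies this matrix by a nonzero scalar. Our purpose is a short proof of the main theorem of \cite{Chow}, which we state in its stronger weight-one form.

\begin{theorem}[Chowdhury \cite{Chow}, Ball \cite{Ball18}]\label{thm:main}
Let $G\subset\F_q^k$ be an arc and let $n\ge0$ satisfy $n+k-1\le|G|\le(q+2k-2+n)/2$. Suppose that $\M{n}$ has full row rank or, more generally, that its column space contains a vector with exactly one nonzero coordinate. Then no arc of size $q+2k-1+n-|G|$ contains $G$.
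\end{theorem}

It follows at once from an explicit formula.

\begin{theorem}\label{thm:null}
Let $G\subseteq S$ be arcs in $\F_q^k$ with $|S|+|G|=q+2k-1+n$, where $0\le n\le|G|-k+1$. Then the row vector $w$ with coordinates
\begin{equation}\label{eq:w}
w_C=\prod_{y\in S\setminus C}\det(y,C)^{-1}\prod_{y\in G\setminus C}\det(y,C)^{-1},
\qquad C\in\binom{G}{k-1},
\end{equation}
satisfies $w\M{n}=0$.
\end{theorem}

To apply Theorem~\ref{thm:main} one needs ranks. We prove the two cases treated in \cite{Chow} without the inclusion matrix rank formula of Frankl and Wilson that is used there.

\begin{theorem}[Chowdhury \cite{Chow}]\label{thm:rank}
Let $G\subset\F_q^k$ be an arc.
\begin{enumerate}
\item[(a)] If $|G|=2k-3$ and $k\le p$, then $\M{0}$ has full row rank.
\item[(b)] If $|G|=2k-2$ and $k\le 2p-2$, then $\M{1}$ has full row rank.
\end{enumerate}
\end{theorem}

\begin{corollary}[Ball \cite{Ball12}, Ball--De Beule \cite{BDB}]\label{cor:mds}
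If $k\le\min\{q,2p-2\}$, then $g(k,q)=q+1$.
\end{corollary}

\subsubsection{Classification}

For $C\in\binom G{k-1}$, let $L_C$ consist of the last $n$ members of $G\setminus C$. Form $H_G^{\uparrow n}$ from $\M{n}$ by dividing each row $C$ by $\prod_{y\in L_C}\det(y,C)$. Let $\mathbf v_G$ be the column vector whose $C$-coordinate is $1$ if $C$ lies among the first $k$ members of $G$, and $0$ otherwise. Formula \eqref{eq:w} also gives the second main result of \cite{Chow}.

\begin{theorem}[Chowdhury \cite{Chow}]\label{thm:class}
Let $0\le n\le q-2k$. Suppose that $\mathbf v_G$ lies in the column space of $H_G^{\uparrow n}$ for every arc $G\subset\F_q^k$ of size $2k-2+n$. Then every arc of size $q+1$ in $\F_q^k$ is linearly equivalent to $\mathcal R_k$. The column space condition holds for $n=0$ when $k\le p$.
\end{theorem}

\subsection{Remarks on Earlier Proofs and Outline}

The proofs of Theorem~\ref{thm:main} in \cite{Chow} and \cite{Ball18} produce a null vector with coordinates $\alpha_C\prod_{y\in G\setminus C}\det(y,C)^{-1}$, and we keep that shape. The work lies in constructing the scalars $\alpha_C$. One attaches a tangent function to each $(k-2)$-subset of $S$, proves Segre's lemma of tangents, and uses it to scale all these functions compatibly. The linear equations then come from interpolation. The shortest version we know is that of Ball and Lavrauw \cite{BL}, which takes the same steps by way of a scaled lemma of tangents. Fan \cite{Fan} obtains his null vector from their construction.

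Our observation is that one can simply take $\alpha_C=\prod_{y\in S\setminus C}\det(y,C)^{-1}$. This depends only on $S$ and $C$, so there is no compatibility to prove, and each column can be checked separately by one power sum. The lemma of tangents, the rescaling and the interpolation all drop out. To our knowledge, this closed form and its direct verification are new.

The two facts that we use are classical. Lemma~\ref{lem:line}(a) is Segre's device \cite{Ovals} of multiplying all nonzero field elements, and it is the opening step in the usual proof of the lemma of tangents. That proof combines three instances so that the products of determinants cancel, whereas we keep the products. Chen and Huang \cite{CH} use a related factorization to differentiate the tangent envelope in characteristic two. Lemma~\ref{lem:line}(b) is the usual computation of the dual of a Reed--Solomon code.

The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:line} and~\ref{sec:main}. The remaining sections concern the applications, and they stay closer to \cite{Chow}. The cubes in Section~\ref{sec:rank} are Chowdhury's signed test vectors, which also occur in \cite{Fan}, and our extremal argument condenses her induction. We do not reprove Fan's rank theorem for $n\ge2$. In Section~\ref{sec:class}, the argument after \eqref{eq:class} follows \cite{Chow} and ends with a proof of the criterion of Roth and Lempel \cite{RL}.

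\section{The Projective Line}\label{sec:line}

\begin{lemma}\label{lem:line}
Let $P$ be a set of $q+1$ pairwise independent vectors in a two-dimensional space over $\F_q$, and let $[\,\cdot\,,\cdot\,]$ be a nonzero alternating bilinear form on that space.
\begin{enumerate}
\item[(a)] The nonzero product $c=\prod_{y\in P\setminus\{x\}}[y,x]$ is the same for all $x\in P$.
\item[(b)] If $f$ is a homogeneous polynomial of degree $q-1$, then $\sum_{x\in P}f(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x,x'\in P$ be distinct. For $y=ax+bx'$ with $ab\neq0$, we have $[y,x]/[y,x']=-b/a$. So as $y$ runs over $P\setminus\{x,x'\}$, this ratio runs once over $\F_q^*$, whose product is $-1$. The remaining ratio $[x',x]/[x,x']$ is also $-1$. Hence the products for $x$ and $x'$ are equal.

(b) Since $f(\lambda x)=f(x)$ for $\lambda\in\F_q^*$, we may take $P=\{(1,a):a\in\F_q\}\cup\{(0,1)\}$. For the monomial $x_1^{q-1-j}x_2^{j}$, the sum is $\sum_{a\in\F_q}a^j=0$ if $0\le j<q-1$, and it is $-1+1=0$ if $j=q-1$.
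\end{proof}

\section{Proofs of Theorems \ref{thm:null} and \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Fix a column $(U,A)$, and put $X=S\setminus A$ and $T=G\setminus(A\cup U)$. Then $T\subseteq X$ and
\[
|X|+|T|=|S|+|G|-n-2(k-2)=q+3.
\]
On the two-dimensional space $\F_q^k/\langle A\rangle$, the form $[y,x]=\det(y,x,A)$ is alternating and nonzero. Because $S$ is an arc, the members of $X$ are pairwise independent in this space. Extend them to a set $P$ of $q+1$ pairwise independent vectors, and define
\[
f(x)=\prod_{y\in P\setminus X}[y,x]\prod_{y\in P\setminus T}[y,x].
\]
This polynomial is homogeneous of degree $2(q+1)-(q+3)=q-1$, and it vanishes on $P\setminus T$.

The nonzero entries of our column are in the rows $C=A\cup\{x\}$ with $x\in T$. For such a row, $\det(y,C)=\varepsilon[y,x]$ with a sign $\varepsilon$ that does not depend on $y$. Note that $\varepsilon^{q+1}=1$, since either $q+1$ is even or $-1=1$. The matrix entry cancels the factors $y\in U$ from the second product in \eqref{eq:w}, leaving $|X|+|T|-2=q+1$ factors in all. Hence
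\[
w_C\,\M{n}(C,(U,A))
=\prod_{y\in X\setminus\{x\}}[y,x]^{-1}\prod_{y\in T\setminus\{x\}}[y,x]^{-1}
=c^{-2}f(x),
\]
where the last step applies Lemma~\ref{lem:line}(a) to each product. By Lemma~\ref{lem:line}(b), the product of $w$ with the column is
\[
c^{-2}\sum_{x\in T}f(x)=c^{-2}\sum_{x\in P}f(x)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an arc $S$ of the stated size contains $G$. The vector $w$ of Theorem~\ref{thm:null} is orthogonal to the column space of $\M{n}$ and has no zero coordinate. So the column space contains no vector with exactly one nonzero coordinate. In particular, $\M{n}$ does not have full row rank.
\end{proof}

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

Put $r=k-1$. We use the standard encoding of subsets by monomials in the graded algebra $R=\F_q[z_y:y\in G]/(z_y^2:y\in G)$. For $D\subseteq G$, write $z^D=\prod_{y\in D}z_y$ and $\sigma_D=\sum_{y\in D}z_y$. A function $h:\binom Gr\to\F_q$ is regarded as the linear form $z^C\mapsto h(C)$ on $R_r$.

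Call $h$ \emph{balanced} if $\sum_{C\supset A}h(C)=0$ for all $A\in\binom G{r-1}$, or equivalently if $h$ vanishes on $\sigma_GR_{r-1}$. The balanced functions are exactly the left null vectors of $\M{0}$.

\begin{lemma}\label{lem:small}
Let $r<p$, let $h$ be balanced, and let $B\subseteq G$ satisfy $|G\setminus B|<r$. Then $\sum_{C\in\binom Br}h(C)=0$.
\end{lemma}

\begin{proof}
Modulo $\sigma_GR_{r-1}$ we have $r!\sum_{C\in\binom Br}z^C=\sigma_B^{\,r}\equiv(-\sigma_{G\setminus B})^r=0$. Apply $h$ and divide by $r!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(a) Here $|G|=2r-1$. Taking for $B$ any $r$-subset in Lemma~\ref{lem:small} shows that every balanced function is zero.

(b) Here $|G|=2r$. Suppose that $m\neq0$ and $m\M{1}=0$. For $u\in\F_q^k$, put $h_u(C)=m_C\det(u,C)$, which is linear in $u$. If $u\in G$, then $h_u$ vanishes on multiples of $z_u$, and so the equations given by the columns $(\{u\},A)$ show that $h_u$ is balanced.

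An \emph{$i$-cube} is an element
\[
\gamma=\delta z^\Delta\in R_r,\qquad
\delta=(z_{x_1}-z_{y_1})\cdots(z_{x_i}-z_{y_i}),\qquad |\Delta|=r-i,
\]
in which the $r+i$ members of $G$ that occur are distinct. Choose $i$ as large as possible such that $h_u(\gamma)\ne0$ for some $i$-cube $\gamma$ and some $u\in G$ not occurring in $\gamma$. Such a choice exists because $m\neq0$ gives an example with $i=0$. Since $r+i<2r$, the set $\Delta$ is nonempty. Write it as a disjoint union $\Delta=D\cup\{y\}$.

Let $Z$ consist of the $r-i$ members of $G\setminus\{u\}$ that do not occur in $\delta z^D$, so that $y\in Z$. For $x\in Z\setminus\{y\}$, maximality applied to the $(i+1)$-cube $\delta(z_x-z_y)z^D$ gives $h_u(\delta z_xz^D)=h_u(\gamma)$. Moreover $\delta(z_{x_j}+z_{y_j})=0$ for every $j$. Therefore
\[
0=h_u(\sigma_G\,\delta z^D)=\sum_{x\in Z}h_u(\delta z_xz^D)=(r-i)\,h_u(\gamma).
\]
Thus $p$ divides the positive integer $r-i$, and so $r-i\ge p$.

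Now consider the $(i+1)$-cube $\gamma'=\delta(z_y-z_u)z^D$ and the linear form $v\mapsto h_v(\gamma')$ on $\F_q^k$. Its value at $u$ is $h_u(\gamma)\ne0$. It vanishes at every $v\in D$, because $z_v$ divides $\gamma'$. By maximality, it also vanishes at every $v\in G$ not occurring in $\gamma'$. So it is a nonzero form vanishing on $2r-2(i+1)\ge2p-2\ge k$ members of an arc, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mds}]
Suppose that $\F_q^k$ contains an arc $S$ of size $q+2$. By duality, which here only lowers the dimension, we may assume that $2\le k\le(q+2)/2$. Choose $G\subset S$ of size $2k-2$. Then Theorem~\ref{thm:rank}(b) contradicts Theorem~\ref{thm:main} with $n=1$.
\end{proof}

\section{Classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $S$ be an arc of size $q+1$. We may assume that it contains the standard basis $B=(e_1,\dots,e_k)$. The members of $S\setminus B$ then have no zero coordinate. For $y\in S\setminus B$ write $y^{-1}=(y_1^{-1},\dots,y_k^{-1})$, and put $c_j=\prod_{y\in S\setminus B}y_j^{-1}$.

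Given a $(k-2)$-subset $A\subset S\setminus B$, choose a set $L$ of $n$ further members of $S$, and let $G=(B,A,L)$ in this order. By Theorem~\ref{thm:null}, the vector with coordinates $w_C\prod_{y\in L_C}\det(y,C)$ is a left null vector of $H_G^{\uparrow n}$, so it is orthogonal to $\mathbf v_G$. For $C=B\setminus\{e_j\}$ we have $L_C=L$ and $\det(y,C)=(-1)^{j-1}y_j$. Once more $q+1$ factors remain, so the sign disappears and we obtain
\begin{equation}\label{eq:class}
\sum_{j=1}^k c_j\prod_{a\in A}a_j^{-1}=0.
\end{equation}

Take any three members of $S\setminus B$. Since $q\ge2k$, we can choose $A$ to avoid them. Put $d_j=c_j\prod_{a\in A}a_j^{-1}\neq0$. If $y$ is one of the three, then \eqref{eq:class} for the sets $(A\setminus\{a\})\cup\{y\}$ says that $y^{-1}$ is orthogonal to the $k-2$ independent vectors $(d_1a_1,\dots,d_ka_k)$, $a\in A$. Hence any three of the vectors $y^{-1}$ are dependent. Any two are independent, since no two members of $S$ are proportional.

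Fix distinct $x,x'\in S\setminus B$ and let $\ell_j(\lambda,\mu)=\lambda/x_j+\mu/x'_j$. By the last paragraph, each $y\in S\setminus B$ has a pair $(\lambda,\mu)$ with $y_j^{-1}=\ell_j(\lambda,\mu)$ for all $j$. No two of the $\ell_j$ are proportional, because $x_ix'_j-x_jx'_i=\pm\det(x,x',B\setminus\{e_i,e_j\})\neq0$ for $i\neq j$.

Put $\phi_j=\prod_{i\ne j}\ell_i$. The map $\phi=(\phi_1,\dots,\phi_k)$ sends a nontrivial zero of $\ell_j$ to a nonzero multiple of $e_j$. So the $\phi_j$ are a basis of the binary forms of degree $k-1$, and $\phi$ parametrizes a curve linearly equivalent to $\mathcal R_k$. It also sends the pair belonging to $y\in S\setminus B$ to a nonzero multiple of $y$. Thus, up to scalars, $S$ consists of the $q+1$ points of this curve.

Finally, let $n=0$, $k\le p$ and $|G|=2k-2$. Lemma~\ref{lem:small}, applied to the first $k$ members of $G$, shows that $\mathbf v_G$ is orthogonal to every left null vector of $H_G^{\uparrow0}=\M{0}$. It therefore lies in the column space.
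\end{proof}

\end{document}
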